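\documentclass[12pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cs}{2^\omega}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sm}{\mathcal{S}}
\renewcommand{\phi}{\varphi}

\title{The Degrees Between Bi-immunity\\ and Absolute Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence over a finite alphabet is $h$-undecidable if every partial algorithm that makes no mistakes on it computes only $o(h(n))$ of its first $n$ entries. Bienvenu, Day and H\"olzl showed that every non-zero Turing degree contains an $h$-undecidable set when $h(n)=n$, and that this fails for all computable sublinear~$h$. We classify the sublinear rates. Every degree containing a $g$-undecidable sequence contains an $h$-undecidable one if and only if the growth type of $\log(h^{-1}(d)/d)$ is at most that of $\log(g^{-1}(d)/d)$. The same criterion holds for binary sequences at all the usual rates. Thus the rates $n^{0.99}$ and $n^{0.01}$ give the same degrees, while $\log n$ and $(\log n)^2$ do not. For polynomial and larger regular rates we characterize these degrees by a tracing property. We also construct a degree that contains an $h$-undecidable set for every rate $h$ but contains no bi-immune set.
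\end{abstract}

\section{Introduction}

Suppose that an algorithm for an infinite sequence $Y$ may diverge as often as it likes, but may never give a wrong answer. How many of the first $n$ entries of $Y$ can it produce? And how much smaller can we make this number by replacing $Y$ with another sequence of the same Turing degree?

A \emph{sequence} will be a function from $\N$ to a finite alphabet, and a \emph{set} is a binary sequence. We say that $Y$ \emph{extends} a partial function $\phi$ if the two agree on $\dom(\phi)$. For $D\subseteq\N$ let $\kappa_D(n)=|D\cap\{0,\ldots,n-1\}|$. A set is \emph{bi-immune} if every partial computable $\phi$ that it extends has finite domain. It is \emph{absolutely undecidable}~\cite{MR} if every such $\phi$ has $\kappa_{\dom(\phi)}\in o(n)$. The following definition interpolates between the two.

\begin{definition}
A \emph{rate} is a computable, nondecreasing, unbounded function $h\colon\N\to\N\setminus\{0\}$ with $h\in o(n)$. A sequence $Y$ is \emph{$h$-undecidable} if $\kappa_{\dom(\phi)}\in o(h)$ for every partial computable $\phi$ that $Y$ extends. We write $\U_h$ for the class of degrees containing an $h$-undecidable set, and $\V_h$ for the class of degrees containing an $h$-undecidable sequence.
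\end{definition}

These classes are closed upwards, since we can overwrite $Y$ on an infinite computable set $R$ with $\kappa_R\in o(h)$. So is the class $\B$ of degrees containing a bi-immune set~\cite{J72}, and $\B\subseteq\U_h\subseteq\V_h$. A set that computes no bi-immune set is called \emph{bi-immune-free}. Jockusch~\cite{J69} constructed a non-computable bi-immune-free set. In the other direction, $\B$ contains all hyperimmune degrees~\cite{J69} and all degrees of diagonally non-computable functions~\cite{JL}. The next theorem, whose first part answered a question of Downey, Jockusch and Schupp~\cite{DJS}, describes the other end of the scale.

\begin{theorem}[Bienvenu, Day and H\"olzl \cite{BDH}]\label{thm:bdh}
Every non-zero Turing degree contains an absolutely undecidable set. There is a non-zero degree that belongs to $\U_h$ for no rate $h$.
\end{theorem}

This locates one threshold. It does not say how two rates compare, and it leaves open even the possibility that all the classes $\U_h$ are equal to $\B$.

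\begin{question}\label{q:main}
For which rates $g$ and $h$ can a $g$-undecidable sequence always be turned into an $h$-undecidable one? Does any rate, or do all rates together, yield bi-immunity?
\end{question}

The answer to the first part is given by a single invariant. Logarithms are to base $2$. Let
\[
\lambda_h(n)=\log\Bigl(2+\frac{n}{h(n)}\Bigr)
\qquad\text{and}\qquad
\Lambda_h(d)=\max\{\lambda_h(n)\mid h(n)\le d\},
\]
where $\max\emptyset=1$. So $\Lambda_h(d)$ is roughly $\log(h^{-1}(d)/d)$. Write $F\preccurlyeq G$ if there is a constant $C$ such that $F(d)\le C\cdot G(Cd)$ for all $d\ge1$. The equivalence classes of this preorder are called \emph{growth types}. We call a rate $h$ \emph{slow} if $h(n^2)\in O(h(n))$, and \emph{fast} if $\lambda_h(n)\in O(\lambda_h(h(n)))$. Every unbounded sublinear product of rational powers of $n,\log n,\log\log n,\ldots$ is, up to a constant factor, a slow or a fast rate.

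\begin{theorem}\label{thm:main}
For all rates $g$ and $h$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\Lambda_h\preccurlyeq\Lambda_g$.
\item $\V_g\subseteq\V_h$.
\item $\U_g\subseteq\V_h$.
\end{enumerate}
If $h$ is slow or fast, these conditions are also equivalent to
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item $\U_g\subseteq\U_h$.
\end{enumerate}
\end{theorem}

Here are some growth types, for rational $a>0$ and $0<b<1$.
\[
\begin{array}{c|cccccc}
h(n)&\log\log n&(\log n)^a&2^{a\sqrt{\log n}}&n^b&n/(\log n)^a&n/\log\log n\\ \hline
\Lambda_h(d)&2^d&d^{1/a}&(\log d)^2&\log d&\log\log d&\log\log\log d
\end{array}
\]
In particular
\[
\U_{\log\log n}\subsetneq\U_{\log n}\subsetneq\U_{(\log n)^2}\subsetneq\U_{n^{0.01}}=\U_{n^{0.99}}\subsetneq\U_{n/(\log n)^{100}}=\U_{n/\log n}\subsetneq\U_{n/\log\log n}.
\]
An \emph{order} is a computable, nondecreasing, unbounded function from $\N$ to $\N\setminus\{0\}$. Every order $F$ has the growth type of some $\Lambda_h$: let $h(n)$ be the least $d\ge1$ with $n\le d\,2^{F(d)}$. Hence the classes $\V_h$, under reverse inclusion, form a copy of the partial order of growth types of orders.

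For fast rates we can also say which degrees lie in $\U_h$. Call a sequence $Y$ \emph{$p$-listable} if there are an infinite computable set $E$ and a computable sequence of explicitly given finite sets $(T_n)_{n\in E}$ such that $Y\uh n\in T_n$ and $|T_n|\le p(n)$ for all $n\in E$. This is a form of the infinitely-often traceability studied in~\cite{HM,KM}.

\begin{theorem}\label{thm:lists}
Let $h$ be a fast rate. Then $\U_h=\V_h$, and the degree of $X$ lies outside this class if and only if $X$ is bi-immune-free and every set $Y\le_T X$ is $\lambda_h$-listable.
\end{theorem}

From this we will obtain a description of all the degrees that witness the second part of Theorem~\ref{thm:bdh} (Corollary~\ref{cor:top}). Finally, the answer to the second part of Question~\ref{q:main} is no.

\begin{theorem}\label{thm:end}
There is a degree that belongs to $\U_h$ for every rate $h$ and contains no bi-immune set.
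\end{theorem}

After~\cite{BDH}, list decoding was used by Monin~\cite{Mo} to answer the Gamma question. Monin and Nies~\cite{MN} went on to prove collapse theorems and, with Miller, a hierarchy theorem for the associated mass problems. Those results concern total algorithms that make errors, rather than partial algorithms that make none. The condition in Theorem~\ref{thm:lists} resembles Zapletal's characterization~\cite{Z09} of the definable forcings that preserve P-points, namely that they add no splitting real and have the weak Laver property.

Section~\ref{sec:codes} contains the finite combinatorics. In Section~\ref{sec:amp} we prove the inclusions and Theorem~\ref{thm:lists}. Section~\ref{sec:wide} introduces a notion of forcing and uses it to prove Theorem~\ref{thm:end}. In Section~\ref{sec:sep} we refine this forcing to complete the proof of Theorem~\ref{thm:main}.

\section{Coding theory and sublinear rates}\label{sec:codes}

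Let us first explain where $\Lambda_h$ comes from. Suppose that we learn $d$ of the $n$ bits of a codeword. With the Walsh--Hadamard code used in~\cite{BDH}, up to about $n/d$ messages remain possible. With a good nonlinear code only $O(\log(n/d))$ remain. No code does better, because any $k$ binary words are simultaneously constant on some set of $n/2^k$ positions. So a block of which $d=h(n)$ bits are revealed can still hide its message among about $\Lambda_h(d)$ candidates. We will see that below a bi-immune-free set, lists can be shortened by any constant factor. This is why only the growth type matters.

We need three lemmas, each proved by a standard averaging argument. The first is a form of the random coding bound for list decoding from erasures (see Guruswami~\cite{Gu}). We use the estimate $\binom{n}{\lfloor x\rfloor}\le(en/x)^x$ for $0<x\le n$.

\begin{lemma}\label{lem:code}
Let $n\ge d\ge1$, $\ell>2\log(2en/d)$ and $K\le\ell\,2^{d/2}/e$ be integers. There are words $w_1,\ldots,w_K\in\{0,1\}^n$ such that, for every assignment of bits to $d$ of the positions, there are fewer than $\ell$ indices $a$ for which $w_a$ agrees with the assignment.
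\end{lemma}

\begin{proof}
Choose the words independently and uniformly. There are at most $(2en/d)^d$ assignments, and at most $(eK/\ell)^\ell\le2^{d\ell/2}$ sets of $\ell$ indices. So the probability of failure is at most $(2en/d)^d\,2^{d\ell/2}\,2^{-d\ell}<1$.
\end{proof}

The second lemma provides dispersers of bounded degree (compare~\cite{RT}).

\begin{lemma}\label{lem:disp}
Let $n,D,C$ be positive integers, and let $0<\gamma\le1$ be such that $r=n/(\gamma D)\ge4$. Let $I$ be a set with $|I|\le Dr^C$. There are maps $\pi_1,\ldots,\pi_{C+4}\colon I\to\{0,\ldots,n-1\}$ such that $|\bigcup_s\pi_s(J)|\ge\gamma|J|$ for all $J\subseteq I$ with $|J|\le D$.
\end{lemma}

\begin{proof}
Choose all values independently and uniformly. Fix $1\le j\le D$ and put $x=n/(\gamma j)=rD/j\ge4$, so that $|I|/j\le x^C$. There are at most $(ex^C)^j$ sets $J$ of size $j$, and at most $(ex)^j$ subsets of $\{0,\ldots,n-1\}$ of size $\lfloor\gamma j\rfloor$. The probability that all the maps send a given $J$ into a given subset is at most $x^{-(C+4)j}$. Hence the probability of failure at size $j$ is at most $(e^2x^{-3})^j\le8^{-j}$. These numbers sum to less than $1$.
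\end{proof}

The third lemma extends the pigeonhole bound above from words to distributions. It will be used to defeat all codes at once.

\begin{lemma}\label{lem:agree}
Let $\mu_1,\ldots,\mu_p$ be probability distributions on $\Sigma^N$, where $|\Sigma|\le2^t$. Let $H\ge1$ be an integer with $N\ge2^{tp+1}H$. There is a set $J$ of $H$ positions such that
\[
\prod_{a=1}^p\mu_a\{y\mid y\text{ is constant on }J\}\ge2^{-(tp+1)H}.
\]
\end{lemma}

\begin{proof}
Draw $y_a$ from $\mu_a$, independently for $a=1,\ldots,p$. There is always a set of at least $2^{-tp}N$ positions on which every $y_a$ is constant. A uniformly random set $J$ of size $H$ lies inside it with probability at least $((2^{-tp}N-H)/N)^H\ge2^{-(tp+1)H}$. So for some fixed $J$, the probability that every $y_a$ is constant on $J$ is at least this large. That probability is the product in the statement.
\end{proof}

\section{Undecidability can be amplified}\label{sec:amp}

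Unfolding the definitions, and increasing $C$ so that $C\ge g(0)$, we see that $\Lambda_h\preccurlyeq\Lambda_g$ holds if and only if there is an integer $C$ such that
\begin{equation}\label{eq:star}
\forall N\;\exists n\;\bigl[\,g(n)\le Ch(N)\ \text{ and }\ \lambda_h(N)\le C\lambda_g(n)\,\bigr].
\end{equation}
For given $C$, $N$ and $n$, the condition in brackets is decidable.

The \emph{blocks} of a rate $h$ are the sets $I_i=\{n\mid2^i\le h(n)<2^{i+1}\}$. They are consecutive finite intervals, possibly empty, that partition $\N$. If $I_i\ne\emptyset$, let $m_i=\max I_i$. Since $|I_i|\le m_i+1$ and $h(m_i)<2^{i+1}$, we have
\begin{equation}\label{eq:block}
|I_i|\le2^{\,i+1+\lambda_h(m_i)}.
\end{equation}

\begin{lemma}\label{lem:blocks}
If $\kappa_D\notin o(h)$, then there is $\varepsilon\in(0,1]$ such that $|D\cap I_i|\ge\varepsilon2^i$ for infinitely many~$i$.
\end{lemma}

\begin{proof}
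Otherwise $\sum_{j\le i}|D\cap I_j|\in o(2^i)$. For $n\in I_i$, this sum bounds $\kappa_D(n)$, while $h(n)\ge2^i$.
\end{proof}

Our first construction writes, at each position, a bounded number of entries of the given sequence, chosen by a disperser. This way of enlarging the alphabet goes back to Alon, Bruck, Naor, Naor and Roth~\cite{ABNNR}.

\begin{proposition}\label{prop:amp}
If $\Lambda_h\preccurlyeq\Lambda_g$, then every $g$-undecidable sequence computes an $h$-undecidable sequence.
\end{proposition}

\begin{proof}
Fix $C$ as in~\eqref{eq:star}. For each nonempty block $I_i$ of $h$, compute $n_i$ with $g(n_i)\le Ch(m_i)$ and $\lambda_h(m_i)\le C\lambda_g(n_i)$. As $\lambda_h(m_i)\to\infty$, we have $n_i\to\infty$. In particular $g(n_i)\le n_i$ for all large~$i$. For these $i$ put
\[
D=2^i,\qquad\gamma=\frac{g(n_i)}{12C\,2^i}\le1,\qquad r=\frac{n_i}{\gamma D}=\frac{12C\,n_i}{g(n_i)}\ge4\cdot2^{\lambda_g(n_i)}.
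\]
By~\eqref{eq:block}, $|I_i|\le Dr^C$. So we can find by search maps $\pi_1,\ldots,\pi_{C+4}\colon I_i\to\{0,\ldots,n_i-1\}$ as in Lemma~\ref{lem:disp}. Given $Y$, define
\[
Z(m)=\bigl(Y(\pi_1(m)),\ldots,Y(\pi_{C+4}(m))\bigr)\qquad\text{for }m\in I_i,
\]
and let $Z$ be constant on the finitely many remaining positions.

Suppose that $Z$ extends a partial computable $\phi$ with $\kappa_{\dom(\phi)}\notin o(h)$. Reading off entries of $Y$ from the values of $\phi$ gives a partial computable $\psi$ that $Y$ extends. By Lemma~\ref{lem:blocks}, for some $\varepsilon>0$ and infinitely many $i$, there is $J\subseteq\dom(\phi)\cap I_i$ with $\varepsilon2^i\le|J|\le2^i$. For these $i$,
\[
\kappa_{\dom(\psi)}(n_i)\ge\gamma\,\varepsilon2^i=\frac{\varepsilon}{12C}\,g(n_i).
\]
Thus $Y$ is not $g$-undecidable.
\end{proof}

To stay within the binary alphabet we argue non-uniformly. If $X$ computes a bi-immune set, there is nothing to do. If it does not, we may use the following lemma.

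\begin{lemma}\label{lem:free}
Let $X$ be bi-immune-free, and let $Y\le_T X$ be a sequence.
\begin{enumerate}[(i)]
\item Every infinite computable set has an infinite computable subset on which $Y$ is constant.
\item If $Y$ is $p$-listable and $p(n)\to\infty$, then $Y$ is $\varepsilon p$-listable for every $\varepsilon>0$.
\item Suppose that there is a computable sequence of pairs $(n_j,J_j)$ with $n_j\to\infty$, $J_j\subseteq\{0,\ldots,n_j-1\}$ and $|J_j|\ge h(n_j)/3$, such that $Y$ is constant on each $J_j$. Then $Y$ is not $h$-undecidable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x_0<x_1<\cdots$ list the given set, and let $b$ be a letter. The set $\{j\mid Y(x_j)=b\}$ is not bi-immune. So on an infinite computable subset, $Y$ either always takes the value $b$ or never does. Now use induction on the size of the alphabet.

(ii) Split each list $T_n$ into $k>2/\varepsilon$ nearly equal parts. The index of the part containing $Y\uh n$ is computable from $X$. By (i) it is constant on an infinite computable subset of $E$. For large $n$, this part has size at most $p(n)/k+1\le\varepsilon p(n)$.

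(iii) By (i), the value of $Y$ on $J_j$ is the same letter for all $j$ in an infinite computable set. Let $\phi$ take this value on the union of these $J_j$. Then $\kappa_{\dom(\phi)}(n_j)\ge h(n_j)/3$ for all these $j$.
\end{proof}

\begin{lemma}\label{lem:tobits}
Let $h$ be any rate. If $X$ is bi-immune-free and every set computable from $X$ is $\lambda_h$-listable, then $X$ computes no $h$-undecidable sequence.
\end{lemma}

\begin{proof}
Let $Y\le_T X$, and write each letter of $Y$ using $r$ bits. A list for the first $m$ bits gives a list for $Y\uh n$, where $n=\lfloor m/r\rfloor$, and $\lambda_h(m)\le\lambda_h(n)+\log(2r)$ when $n\ge1$. So by Lemma~\ref{lem:free}(ii), $Y$ is $(\lambda_h/r)$-listable, say by $(T_n)_{n\in E}$.

For $n\in E$, group the positions below $n$ according to the letters that the words of $T_n$ have there. There are at most $2^{r|T_n|}\le2+n/h(n)$ groups. For large $n$, the largest group has at least $h(n)/3$ elements. As $Y$ is constant on it, Lemma~\ref{lem:free}(iii) applies.
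\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
By Lemma~\ref{lem:tobits} and the inclusions $\B\subseteq\U_h\subseteq\V_h$, it is enough to prove the following. If $X$ computes no $h$-undecidable set, then every set $Y\le_T X$ is $\lambda_h$-listable.

For each nonempty block $I_i$ of $h$, let $M_i=h(h(m_i))$. Then $M_i\to\infty$ and $M_i\in o(2^i)$. If $|I_i|\ge2M_i$, let $\ell_i$ be the least integer greater than $2\log(e|I_i|/M_i)$, and note that $\ell_i>e$. Lemma~\ref{lem:code}, with $d=2M_i$ and $K=2^{M_i}$, gives an encoding of the strings of length $M_i$ by words of length $|I_i|$. Any $2M_i$ bits of a codeword leave fewer than $\ell_i$ candidates for the message. Let $Z$ be the set that carries the encoding of $Y\uh M_i$ on each such block, and is $0$ elsewhere. Because $h$ is fast,
\[
\ell_i\in O\bigl(\log(2+m_i/M_i)\bigr)\subseteq O\bigl(\lambda_h(m_i)+\lambda_h(h(m_i))\bigr)\subseteq O(\lambda_h(M_i)).
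\]

Since $Z\le_T X$, it extends a partial computable $\phi$ with $\kappa_{\dom(\phi)}\notin o(h)$. By Lemma~\ref{lem:blocks}, there are infinitely many $i$ with $I_i\neq\emptyset$ and $|\dom(\phi)\cap I_i|\ge2M_i$. We can compute a sequence of such $i$ along which $M_i$ is strictly increasing. For each of them, decoding gives a list of size $O(\lambda_h(M_i))$ containing $Y\uh M_i$. As $X$ is bi-immune-free, Lemma~\ref{lem:free}(ii) removes the constant factor.
\end{proof}

\begin{corollary}\label{cor:top}
The degree of $X$ belongs to $\U_h$ for no rate $h$ if and only if $X$ is bi-immune-free and every set $Y\le_T X$ is $p$-listable for every order $p$.
\end{corollary}

\begin{proof}
Assume the second condition, and let $h$ be a rate. Compute $0=n_1<n_2<\cdots$ with $\lambda_h(n_j)\ge j$, and let $p(n)=j$ for $n_j\le n<n_{j+1}$. A list of size $j$ for $Y\uh n$ gives one for $Y\uh n_j$. So every set $Y\le_T X$ is $\lambda_h$-listable, and Lemma~\ref{lem:tobits} applies.

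Conversely, given an order $p$, compute $n_1<n_2<\cdots$ with $n_{j+1}\ge n_j^2$, $n_j\ge4^j$ and $p(n_j)\ge j$. Let $q(n)=|\{j\mid n_j\le n\}|$ and $h(n)=1+\max_{m\le n}\lfloor m/2^{q(m)}\rfloor$. Then $n/2^{q(n)}\le h(n)\le1+2n/2^{q(n)}$. Hence $\lambda_h=q+O(1)$ and $h(n)\ge\sqrt n$, which gives $q(h(n))\ge q(n)-1$. So $h$ is a fast rate with $\lambda_h\in O(p)$. Now apply Theorem~\ref{thm:lists} and Lemma~\ref{lem:free}(ii).
\end{proof}

\section{Bi-immunity is stronger than all rates together}\label{sec:wide}

We will obtain Theorem~\ref{thm:end} from a more general statement. A \emph{test family} is a computable sequence $\Sm=(\Sm_i)_{i\in\N}$ of finite collections of clopen subsets of $\cs$, all given explicitly. The members of $\Sm_i$ are the \emph{small sets of level~$i$}. We think of them as predictions about a set. We say that $X$ \emph{escapes} $\Sm$ if there is no computable sequence $(S_j)_{j\in\N}$ such that each $S_j$ is a small set of level at least $j$ and contains $X$.

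Our main example is the following. Take the blocks $I_i$ of a rate, and a computable sequence of positive integers $d_i\in o(2^i)$. A \emph{cube of level $i$} is a class obtained by prescribing the bits at $d_i$ positions of $I_i$. If $|I_i|<d_i$ there are none. By Lemma~\ref{lem:blocks}, a set that escapes the family of cubes is undecidable at the given rate.

\begin{definition}
Fix a test family. A class is \emph{$(c,n)$-large} if it cannot be covered by $c$ or fewer small sets of levels at least $n$. (So $(0,n)$-large means nonempty.) A nonempty closed class $P$ is \emph{wide} if the set of strings $\sigma$ with $P\cap[\sigma]\ne\emptyset$ is computable and, given such a $\sigma$ and any $c$, we can compute an $n$ for which $P\cap[\sigma]$ is $(c,n)$-large.
\end{definition}

If $P$ is wide and meets the clopen class $W$, then $P\cap W$ is wide. If the small sets of level $i$ have measure at most $2^{-d_i}$ for some order $i\mapsto d_i$, then $\cs$ is wide.

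\begin{theorem}\label{thm:general}
There is a bi-immune-free set $X$ such that, for every test family $\R$ for which $\cs$ is wide, $X$ computes a set that escapes $\R$.
\end{theorem}

Theorem~\ref{thm:end} follows by taking cubes with $d_i=\lceil2^{i/2}\rceil$. Some hypothesis on $\R$ is needed. Suppose that, for a fixed $c$, the space is covered by $c$ small sets of arbitrarily high levels. Then Lemma~\ref{lem:free}(i) shows that no bi-immune-free set escapes $\R$.

By~\cite{JL}, the set $X$ cannot compute a diagonally non-computable function, so we cannot obtain it from randomness. We force instead with wide classes. This is an effective relative of forcing with a $\sigma$-ideal generated by closed sets~\cite{Z08}. The outline follows Miller and Martin~\cite{MM} and Jockusch~\cite{J69}, as does the proof of Theorem~\ref{thm:bdh}. The new difficulty is to keep the class large at every level while we thin it out.

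A \emph{promise} is a triple $(W,c,n)$ with $W$ clopen. A class $P$ \emph{keeps} it if $P\cap W$ is $(c,n)$-large. For clopen $V$, the class $P\cap V$ keeps $(W,c,n)$ exactly when $P$ keeps $(W\cap V,c,n)$. By compactness, a promise kept by every member of a decreasing sequence of closed classes is kept by their intersection. We will also use the following observation.

\begin{quote}
($\star$) Let $c\ge1$ and $n'\ge n$, and suppose that $P$ keeps $(W,c,n')$. Then $P$ keeps $(W,c,n)$ if and only if it keeps $(W\setminus S,c-1,n)$ for each of the finitely many small sets $S$ with level in $[n,n')$.
\end{quote}
Indeed, any cover of $P\cap W$ by at most $c$ small sets of levels at least $n$ must use such an $S$. If $P$ is wide and meets $W$, we can compute a suitable $n'$. So, by recursion on $c$, \emph{it is decidable whether a wide class keeps a given promise}.

Call a sequence $(A_j)$ of clopen classes \emph{harmless} for $P$ if, for every $\sigma$ with $P\cap[\sigma]\ne\emptyset$ and every $c$, there is an $n$ such that $P\cap A_j\cap[\sigma]$ is $(c,n)$-large for almost all $j$. Call a collection $\A$ of clopen classes \emph{safe} for $P$ if every finite set of promises kept by $P$ is kept by $P\cap A$ for some $A\in\A$.

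\begin{lemma}\label{lem:harmless}
Let $P$ be wide.
\begin{enumerate}[(i)]
\item If $(A_j)$ is harmless for $P$, then each promise kept by $P$ is kept by $P\cap A_j$ for almost all~$j$.
\item If $U$ is open and $U\cap P$ is dense in $P$, then the collection of clopen subsets of $U$ is safe for~$P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on $c$. Suppose that $P$ keeps $(W,c,n)$, and choose $[\sigma]\subseteq W$ meeting $P$. As the sequence is harmless, there is $n'\ge n$ such that $P\cap A_j$ keeps $(W,c,n')$ for almost all $j$. If $c=0$ we are done. Otherwise $P$ keeps the finitely many promises $(W\setminus S,c-1,n)$ in ($\star$). By induction so does $P\cap A_j$, for almost all $j$. Now apply ($\star$) to $P\cap A_j$.

(ii) Write $U$ as an increasing union of clopen classes $A_j$. Every $[\sigma]$ meeting $P$ contains some $[\tau]\subseteq U$ meeting $P$, and $[\tau]\subseteq A_j$ for almost all $j$. As $P$ is wide, $(A_j)$ is harmless.
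\end{proof}

\begin{lemma}[Fusion]\label{lem:fusion}
Let $P$ be wide, and let $\A_0,\A_1,\ldots$ be uniformly c.e.\ collections, each safe for $P$. There is a computable choice of $A_s\in\A_s$ such that $Q=P\cap\bigcap_sA_s$ is wide.
\end{lemma}

\begin{proof}
At stage $s$ we have the wide class $P_s=P\cap A_0\cap\cdots\cap A_{s-1}$ and a finite list of promises that it keeps. For each $\sigma$ of length $s$ with $P_s\cap[\sigma]\ne\emptyset$, add to the list a promise $([\sigma],s,n)$ kept by $P_s$. Then search for $A_s\in\A_s$ such that $P_s\cap A_s$ keeps the whole list. Such an $A_s$ exists because $\A_s$ is safe for $P$, and we can recognize it.

The class $Q$ keeps every promise ever listed. So $Q$ meets $[\sigma]$ if and only if $P_{|\sigma|}$ does. Given such a $\sigma$ and any $c$, the promise made for an extension of $\sigma$ of length at least $c$ provides the required~$n$.
\end{proof}

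The next lemma supplies the basic dense sets. Part (iii) adapts Jockusch's dichotomy.

\begin{lemma}\label{lem:dense}
Let $P$ be wide. For each of the following tasks there is a suitable wide class $Q\subseteq P$.
\begin{enumerate}[(i)]
\item Given small sets $S_j$ of levels at least $j$, make $Q$ disjoint from $\bigcap_jS_j$.
\item Given a Turing functional $\Phi$ with values in a finite alphabet, make $\Phi^X$ partial for all $X\in Q$, or make $\Phi$ agree on $Q$ with a truth-table functional.
\item Given a truth-table functional $\Psi$ with values in $\{0,1\}$, make $\Psi^X$ fail to be bi-immune for all $X\in Q$.
\end{enumerate}
In each case $Q$ is obtained by intersecting with a cylinder, applying Lemma~\ref{lem:fusion}, or both.
\end{lemma}

\begin{proof}
(i) The class $P$ is $(1,j)$-large for some $j$. Choose $[\sigma]$ meeting $P$ and disjoint from~$S_j$.

(ii) Let $U_s=\{X\mid\Phi^X(s){\downarrow}\}$. If some $[\sigma]$ meets $P$ but not $P\cap U_s$, take $Q=P\cap[\sigma]$. Otherwise apply fusion, with $\A_s$ the collection of clopen subsets of $U_s$. These collections are uniformly c.e., and they are safe by Lemma~\ref{lem:harmless}(ii). The truth-table functional outputs $\Phi^X(s)$ if $X\in A_s$, and a fixed letter otherwise.

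(iii) Let $B^b_m=\{X\mid\Psi^X(m)=b\}$. If $(B^1_m)_m$ is harmless for $P$, apply fusion with $\A_s=\{B^1_m\mid m\ge s\}$. On the resulting class, $\Psi^X$ contains an infinite c.e.\ set.

Otherwise there are $\sigma$ and $c$, with $P'=P\cap[\sigma]\neq\emptyset$, such that for each $n$ there are infinitely many $m$ for which $P'\cap B^1_m$ is not $(c,n)$-large. This property is decidable, so we can compute such an $m=m(n)\ge n$. We claim that $(B^0_{m(n)})_n$ is harmless for $P'$. Given $[\tau]$ meeting $P'$ and given $c'$, choose $n'$ such that $P'\cap[\tau]$ is $(c+c',n')$-large. For $n\ge n'$, the part of this class inside $B^1_{m(n)}$ is covered by at most $c$ small sets of levels at least $n'$. So the part inside $B^0_{m(n)}$ is $(c',n')$-large. This proves the claim. Now apply fusion to $P'$, with $\A_s=\{B^0_{m(n)}\mid n\ge s\}$.
\end{proof}

This is enough to handle one test family. To handle all of them, we must be able to introduce a new family after the class has been thinned. We do so by finding new coordinates that are independent of all the promises.

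\begin{lemma}\label{lem:split}
Let $P$ be wide and without isolated points, and let $F$ be a finite set of promises kept by $P$. There is a clopen $B$ such that $P\cap B$ and $P\setminus B$ both keep $F$.
\end{lemma}

\begin{proof}
Let $x_0,x_1,\ldots$ be dense in $P$. Each $P\setminus\{x_s\}$ is dense in $P$. So by Lemma~\ref{lem:harmless}(ii), we can successively choose clopen classes $A_s$ with $x_s\notin A_s$ such that $P\cap A_0\cap\cdots\cap A_s$ keeps $F$. The closed class $G=P\cap\bigcap_sA_s$ keeps $F$, and $P\setminus G$ is dense in $P$. By the same lemma there is a clopen $B$, disjoint from $G$, such that $P\cap B$ keeps $F$. Finally $P\setminus B\supseteq G$.
\end{proof}

\begin{lemma}\label{lem:new}
Let $P$ be wide for $\Sm$ and without isolated points, and let $\cs$ be wide for $\R$. There is a truth-table functional $\Gamma\colon\cs\to\cs$ such that $P$ is wide for the family $\Sm'$ given by $\Sm'_i=\Sm_i\cup\{\Gamma^{-1}(R)\mid R\in\R_i\}$.
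\end{lemma}

\begin{proof}
All promises in this proof refer to $\Sm$. We define the bits of $\Gamma$ in order. At stage $m$, for each string $y$ of length $m$, we have the clopen class $V_y=\{X\mid\Gamma^X\uh m=y\}$ and a finite list $F_y$ of promises kept by $P\cap V_y$. Compute $n_m$ such that every nonempty class $P\cap V_y\cap[\sigma]$ with $|y|=|\sigma|=m$ is $(m,n_m)$-large. For each of these classes, add $([\sigma],m,n_m)$ to $F_y$.

Apply Lemma~\ref{lem:split} to all the promises $(W\cap V_y,c,n)$ with $|y|=m$ and $(W,c,n)\in F_y$. A class $B$ as in that lemma can be found by search. Let $\Gamma^X(m)=1$ if and only if $X\in B$, and let $F_{y0}=F_{y1}=F_y$. By compactness, for every $Y\in\cs$, the class $P\cap\Gamma^{-1}(Y)$ keeps all the lists $F_{Y\uh m}$.

Now let $[\tau]$ meet $P$, and let $c$ be given. Put $m=\max(|\tau|,c)$. Find $\sigma\succeq\tau$ and $y$, both of length $m$, with $P\cap V_y\cap[\sigma]\ne\emptyset$. Compute $n\ge n_m$ such that $[y]$ is $(c,n)$-large for $\R$. Consider at most $c$ small sets of $\Sm'$ of levels at least $n$. Choose $Y\in[y]$ outside the members of $\R$ that are involved. Then choose $X\in P\cap\Gamma^{-1}(Y)\cap[\sigma]$ outside the members of $\Sm$ that are involved. This shows that $P\cap[\tau]$ is $(c,n)$-large for $\Sm'$.
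\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A condition is a pair $(P,\Sm)$ such that $P$ is wide for $\Sm$ and each $\Sm_i$ contains all cylinders of length $i$. The second requirement implies that $P$ has no isolated points. We extend a condition by shrinking $P$ and enlarging the $\Sm_i$.

Start with $\cs$ and the family of cylinders, and build a descending sequence of conditions as follows. For each Turing functional with values in $\{0,1\}$, apply Lemma~\ref{lem:dense}(ii), and then Lemma~\ref{lem:dense}(iii) if a truth-table functional is obtained. For each $\R$ as in the theorem, apply Lemma~\ref{lem:new}. For each family that occurs in the construction, and each computable sequence $(S_j)$ of its small sets with levels at least $j$, apply Lemma~\ref{lem:dense}(i) at some later stage. There are only countably many tasks.

Let $X$ belong to all the classes in the sequence. Then $X$ is bi-immune-free and escapes every family that occurs. In particular $\Gamma^X$ escapes $\R$, where $\Gamma$ is the functional introduced for~$\R$.
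\end{proof}

\section{There are no other inclusions}\label{sec:sep}

The remaining part of Theorem~\ref{thm:main} is the following statement.

\begin{theorem}\label{thm:sep}
If $\Lambda_h\not\preccurlyeq\Lambda_g$, then there is a $g$-undecidable set that computes no $h$-undecidable sequence.
\end{theorem}

We force with classes that are wide for the cubes of $g$. Given a functional $\Psi$, we want to make $\Psi^X$ constant on $h(N)$ of its first $N$ positions, for many $N$. There are two ways to afford this. If cubes in a block of $X$ fix far more than $h(N)$ bits, we can simply give up $O(h(N))$ bits of freedom in that block. If the block is short, we can keep only $O(\lambda_h(N))$ of its possible values, chosen to form a good code, and use the pigeonhole principle. The failure of~\eqref{eq:star} says that there are lengths $N$ at which every block is of one of these two kinds. Lemma~\ref{lem:agree} lets us treat both kinds together.

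Fix $g$ and $h$ as in the theorem. From now on $I_i$ and $m_i$ refer to the blocks of $g$, and $e_i=|I_0\cup\cdots\cup I_{i-1}|$. We divide the levels into \emph{zones} $[u_t,u_{t+1})$, for $t\ge1$, starting from $u_1=4$. Given $u_t$, let
\[
L_t=2^{e_{u_t}}\qquad\text{and}\qquad C_t=100\,t^3L_t+g(0).
\]
As~\eqref{eq:star} fails for $C_t$, there is an $N_t$ such that
\begin{equation}\label{eq:good}
\forall n\;\bigl[\,g(n)>C_th(N_t)\ \text{ or }\ C_t\lambda_g(n)<\lambda_h(N_t)\,\bigr].
\end{equation}
We can compute one, because only finitely many $n$ fail the first alternative. Taking $n=0$ shows that $\lambda_h(N_t)>C_t$, so $N_t\to\infty$. Let $c_t=t\,2^{tN_t}$, and let $u_{t+1}$ be the least $u>u_t$ with $u\ge2t+4$ and $2^u/u\ge c_t$.

For $i$ in zone $t$, let $d_i=\lceil2^i/t\rceil$. The small sets are the cubes with these parameters; there are none below level $u_1$. Note that $d_i\in o(2^i)$. Since $u_t\ge2t+2$, for $i$ in zone $t$ we have $d_i\ge2^i/i$ and $d_i\ge8t$.

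A \emph{$t$-stem} of $P$ is a string $\sigma$ of length $e_{u_t}$ with $P\cap[\sigma]\ne\emptyset$. A \emph{top} of $\sigma$ is any extension of $\sigma$ of length $e_{u_{t+1}}$. We say that zone $t$ is \emph{free} in $P$ if $P\cap[\tau]$ is $(c_t,u_{t+1})$-large for every top $\tau$ of every $t$-stem of $P$. A \emph{condition} is a wide class in which infinitely many zones are free. The class $\cs$ is a condition: it is wide, and a cube of level $i\ge u_{t+1}$ has relative measure $2^{-d_i}<1/c_t$ inside each top.

\begin{lemma}\label{lem:zones}
If $P$ is a condition, then the class $Q$ in Lemmas~\ref{lem:fusion} and~\ref{lem:dense} can be taken to be a condition.
\end{lemma}

\begin{proof}
Intersecting $P$ with a clopen class that meets it affects the freeness of only finitely many zones. So it suffices to consider fusion, and each $P_s$ in that proof is a condition. Freeness of a zone in $P_s$ is decidable. At stage $s$, before choosing $A_s$, find a zone $t>s$ that is free in $P_s$. Add to the list the promises $([\tau],c_t,u_{t+1})$ for all tops $\tau$ of all $t$-stems of $P_s$. Then zone $t$ is free in $Q$.
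\end{proof}

\begin{lemma}\label{lem:key}
Let zone $t$ be free in the condition $P$, and let $\Psi$ be a truth-table functional with values in an alphabet of size at most $2^t$. There is a set $J\subseteq\{0,\ldots,N_t-1\}$ of size $h(N_t)$ with the following property. If $A=\{X\mid\Psi^X\text{ is constant on }J\}$, then $P\cap A\cap[\sigma]$ is $(t,u_t)$-large for every $t$-stem $\sigma$ of $P$.
\end{lemma}

\begin{proof}
Write $N=N_t$, $H=h(N)$, $\lambda=\lambda_h(N)$, $L=L_t$ and $C=C_t$. For each top $\tau$ of a $t$-stem, choose a word $y_\tau$ of length $N$ such that
\begin{equation}\label{eq:top}
\{X\in P\cap[\tau]\mid\Psi^X\uh N=y_\tau\}\quad\text{is $(t,u_{t+1})$-large.}
\end{equation}
Such a word exists, since otherwise $P\cap[\tau]$ would be covered by at most $t\,2^{tN}=c_t$ small sets of levels at least $u_{t+1}$.

Let $\ell=\lfloor\lambda/(4t^2L)\rfloor$ and $K=2t\ell$. As $\lambda>C$, we have $\ell\ge\lambda/(8t^2L)$. Consider the levels $i$ in zone $t$ that have cubes. Call such a level \emph{low} if $C\lambda_g(m_i)<\lambda$, and \emph{high} otherwise. If $i$ is high, then $2^{i+1}>g(m_i)>CH$ by~\eqref{eq:good}, so
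\begin{equation}\label{eq:high}
d_i\ge50\,t^2LH.
\end{equation}
If $i$ is low, then by~\eqref{eq:block},
\[
2\log\frac{2e|I_i|}{d_i}\le2\lambda_g(m_i)+2\log(4et)\le9t\,\lambda_g(m_i)<\frac{9t\lambda}{C}\le\ell.
\]
Also $K\le\ell\,2^{d_i/2}/e$, because $d_i\ge8t$. So Lemma~\ref{lem:code} gives words $w_{i,1},\ldots,w_{i,K}\in\{0,1\}^{I_i}$ such that each cube of level $i$ is compatible with $w_{i,a}$ for fewer than $\ell$ indices $a$.

For each $t$-stem $\sigma$ and each $1\le a\le K$, define a distribution $\mu_{\sigma,a}$ on the tops of $\sigma$. On each low block $I_i$ the top is $w_{i,a}$, and all its other bits in the zone are independent and uniform. The number $p$ of these distributions satisfies $p\le LK\le\lambda/(2t)$. Hence $tp+1\le\lambda-1\le\log(N/H)$. Apply Lemma~\ref{lem:agree} to their images under $\tau\mapsto y_\tau$. We obtain a set $J$ of size $H$ such that, with $G=\{\tau\mid y_\tau\text{ is constant on }J\}$,
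\[
\prod_{\sigma,a}\mu_{\sigma,a}(G)\ge2^{-(tp+1)H}\ge2^{-2tLKH}.
\]
It follows that for each $\sigma$, there are fewer than $K/2$ indices $a$ with $\mu_{\sigma,a}(G)<2^{-4tLH}$.

Now fix a $t$-stem $\sigma$, and at most $t$ cubes of levels at least $u_t$. The cubes of low levels are compatible with the words $w_{i,a}$ for fewer than $t\ell=K/2$ indices $a$ in total. So there is an $a$ such that $\mu_{\sigma,a}(G)\ge2^{-4tLH}$ and every top in the support of $\mu_{\sigma,a}$ avoids these cubes. By~\eqref{eq:high}, the cubes of high levels have total $\mu_{\sigma,a}$-measure at most
\[
t\,2^{-50t^2LH}<2^{-4tLH}.
\]
Therefore some top $\tau\in G$ of $\sigma$ avoids all the given cubes with levels in zone $t$. By~\eqref{eq:top}, there is an $X\in P\cap[\tau]$ that avoids the remaining cubes and satisfies $\Psi^X\uh N=y_\tau$. This $X$ belongs to~$A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
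Let $P$ be a condition, and let $\Psi$ be a truth-table functional with values in a finite alphabet. Let $\A_s$ consist of the classes $\{X\mid\Psi^X\text{ is constant on }J\}$, indexed by the pairs $(N,J)$ with $N\ge s$, $J\subseteq\{0,\ldots,N-1\}$ and $|J|=h(N)$.

We claim that $\A_s$ is safe for $P$. Given finitely many promises kept by $P$, choose a free zone $t$ so large that $N_t\ge s$, the alphabet has at most $2^t$ letters, and for each given promise $(W,c,n)$ we have $c\le t$ and $W$ depends only on the first $e_{u_t}$ bits. Let $A\in\A_s$ be given by Lemma~\ref{lem:key}. Take one of the promises $(W,c,n)$, and at most $c$ cubes of levels at least $n$. Some $X\in P\cap W$ avoids these cubes; let $\sigma=X\uh e_{u_t}$. Some $X'\in P\cap A\cap[\sigma]$ avoids those of levels at least $u_t$. Membership in $W$ and in the other cubes is determined by $\sigma$. So $X'$ lies in $P\cap A\cap W$ and avoids all the cubes. This proves the claim.

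By Lemmas~\ref{lem:fusion} and~\ref{lem:zones}, there are a condition $Q\subseteq P$ and a computable sequence of such pairs $(N,J)$, with $N\to\infty$, for which $\Psi^X$ is constant on each $J$ whenever $X\in Q$.

Build a descending sequence of conditions that performs this step for every $\Psi$, together with all the steps of Lemma~\ref{lem:dense} (part (i) for computable sequences). Let $X$ belong to all of these conditions. Then $X$ escapes the family of cubes, so it is $g$-undecidable. Every sequence $Y\le_T X$ equals $\Psi^X$ for a truth-table functional $\Psi$, and $X$ is bi-immune-free. By Lemma~\ref{lem:free}(iii), no such $Y$ is $h$-undecidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:amp} shows that (i) implies (ii). Clearly each of (ii) and (iv) implies (iii), and Theorem~\ref{thm:sep} shows that (iii) implies (i). If $h$ is fast, then (iii) implies (iv) by Theorem~\ref{thm:lists}.

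Suppose finally that $h$ is slow and that~\eqref{eq:star} holds with constant $C$. Given a large $k$, put $N=k^{2C+1}$. Then $h(N)\in O(h(k))$, so $h(N)\le k$ and $\lambda_h(N)>2C\log k$. Let $n$ be as in~\eqref{eq:star}. Then $\log(2+n)\ge\lambda_g(n)>2\log k$, so $n\ge k$. Hence $g(k)\le g(n)\le Ch(N)\in O(h(k))$. Thus $g\in O(h)$, and every $g$-undecidable set is itself $h$-undecidable.
\end{proof}

The classification of the classes $\V_h$ is complete. For binary sequences and a rate $h$ that is neither slow nor fast, such as $2^{\sqrt{\log n}}$, we have shown that $\Lambda_h\preccurlyeq\Lambda_g$ is necessary for $\U_g\subseteq\U_h$, but not that it is sufficient. The obstacle is that Proposition~\ref{prop:amp} enlarges the alphabet. We do not know whether $\U_h=\V_h$ for every rate $h$.

\end{document}
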